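\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\SR}{\mathcal R^0}
\newcommand{\Pol}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Sper}{\operatorname{Spec}_r}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Lengths of sums of signs]{Lengths of sums of signs of polynomial and regulous functions}
\author{Claude}
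\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real algebraic set of dimension $d$. J.-P.~Monnier showed that the sign of a regulous function on $X$ is a sum of signs of polynomials, with at most $2d-1$ terms if $d\geq 2$. We compute the least number of terms. It depends only on the zero set of the function, and its maximum is $d$ or $d+1$ according to an explicit condition on $X$. This comes from an exact formula for the length of an arbitrary sum of signs, valid on the real spectrum of any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^n$ be a non-empty real algebraic set of dimension $d$. A regulous function on $X$ is the restriction of a continuous rational function on $\R^n$. The theory of these functions goes back to W.~Kucharz \cite{Ku}, to J.~Koll\'ar and K.~Nowak \cite{KN}, and to G.~Fichou, J.~Huisman, F.~Mangolte and J.-P.~Monnier \cite{FHMM}. The algebraically constructible functions of C.~McCrory and A.~Parusi\'nski \cite{MP1} are, by a theorem of A.~Parusi\'nski and Z.~Szafraniec \cite{PS}, the finite sums of signs of polynomial functions. The length $\ell(\varphi)$ of such a function $\varphi$ is the least number of terms in such a sum.

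Monnier linked the two theories by proving that the sign of a regulous function $f$ is algebraically constructible \cite[Thm.~A]{Mo}. Write $\ell(f)$ for its length. He showed that $\ell(f)\leq 1$ exactly when the zero set $\Z(f)$ is Zariski closed \cite[Thm.~B]{Mo}. He bounded $\ell(f)$ by $3$ for $d=1$ and by $2d-1$ for $d\geq 2$, and by $2d-3$ for $d\geq 3$ if the components of $X$ are non-singular in codimension one \cite[\S 6.1]{Mo}. For a general $\varphi$, I.~Bonnard bounded $\ell(\varphi)$ in terms of $d$ and of the range of $\varphi$ (\cite{Bo1}, see also \cite[\S3]{MP2}). She also gave a formula for the generic length, where a proper algebraic subset may be ignored \cite{Bo2}. We know of no earlier formula for the length itself. The purpose of this paper is to prove one, and to deduce the optimal quantitative form of Monnier's theorems.

In the second section we attach two kinds of integers to $\varphi$. For an irreducible algebraic subset $V$, the number $\delta(V)$ is the generic length of $\varphi$ on $V$. For $W\subset V$ irreducible, the jump $\delta(W,V)$ counts the signs that must be added to a generic presentation on $W$ to obtain a generic presentation on $V$ infinitesimally near $W$ (Definition \ref{jumps}). The third section shows that these numbers determine the length.

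\medskip\noindent{\bf Theorem A.}\\
Let $\varphi$ be an algebraically constructible function on $X$. Then
$$\ell(\varphi)=\max\big(\delta(V_0)+\delta(V_0,V_1)+\cdots+\delta(V_{k-1},V_k)\big),$$
where $V_0\subset\cdots\subset V_k$ runs over the flags of irreducible algebraic subsets of $X$.
\medskip

We prove this formula for every commutative ring. It implies that a constructible function on the real spectrum is a sum of $m$ signs as soon as this is so on every finite subset (Corollary \ref{localglobal}). For fields, that statement is given by the classical representation and isotropy theorems \cite{Ma}.

In the fourth section we apply the formula both to polynomial and to regulous functions, and we find the exact cost of replacing the latter by the former. For $m\geq 1$ put
$$N(m,d)=\begin{cases}
m+d+(m-1)\lfloor d/2\rfloor&\text{if $m$ is odd or $d\leq 1$,}\\
d+2+\lfloor d/3\rfloor&\text{if $m=2$,}\\
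m+2d+(m-4)\lfloor d/2\rfloor&\text{otherwise.}
\end{cases}$$

\medskip\noindent{\bf Theorem B.}\\
A sum of $m$ signs of regulous functions on $X$ is a sum of $N(m,d)$ signs of polynomial functions. For all $m$ and $d$, no smaller number works for every $X$ of dimension $d$.
\medskip

The fifth section concerns a single regulous function, where $N(1,d)=d+1$. Theorem B of \cite{Mo} is the case of length at most one in the next statement.

\medskip\noindent{\bf Theorem C.}\\
Let $f$ be regulous on $X$. Then $\ell(f)$ is the least $k$ such that $X\setminus\Z(f)$ is the symmetric difference of $k$ Zariski open subsets of $X$.

\medskip\noindent{\bf Theorem D.}\\
The maximum of $\ell(f)$ over the regulous functions $f$ on $X$ is $d+1$ if $d$ is even. If $d$ is odd, it is $d+1$ when there are irreducible algebraic sets $W\subset V\subset X$, of dimensions $d-1$ and $d$, such that $W\cap\overline{V_{reg}}^{eucl}$ is not Zariski dense in $W$, and it is $d$ otherwise. On $\R^d$ the maximum is $2\lfloor d/2\rfloor+1$.
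\medskip

We end with a converse of \cite[Thm.~A]{Mo}: if the sign of a continuous function is algebraically constructible, then it is the sign of a regulous function.

\section{Sums of signs on the real spectrum}

\subsection{Reduced quadratic forms}

Let $K$ be a real field and let $\Sigma K^2$ be its set of sums of squares. A preordering is a subset $T\supset\Sigma K^2$ which is closed under sums and products and does not contain $-1$. It lies in at least one ordering. A form over $K$ is a finite, possibly empty, list $\rho=\form{b_1,\ldots,b_s}$ of non-zero elements. Its dimension is $s$, its signature at an ordering is the sum of the signs of the $b_i$, and $\perp$ denotes concatenation.

We write $\rho\simeq_T\sigma$ if the two forms have the same dimension and the same signature at all orderings containing $T$. We put $D_T(\rho)=b_1T+\cdots+b_sT$, a set which always contains $0$. The index is omitted when $T=\Sigma K^2$. We use the following representation criterion.

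\begin{thm}\label{repr} \cite[\S1]{La}\\
Let $0\neq u\in K$. Then $u\in D_T(\rho)$ if and only if $\rho\simeq_T\form{u}\perp\sigma$ for some form $\sigma$. In particular $D_T(\rho)$ depends only on the class of $\rho$ for $\simeq_T$.
\end{thm}

We call $\rho$ isotropic if $\rho\simeq\form{1,-1}\perp\sigma$ for some $\sigma$. In that case $D(\rho)=K$. If $\rho$ is anisotropic, then
\begin{equation}\label{aniso}
D(\rho)\cap -D(\rho)=\{0\}.
\end{equation}
Indeed, a relation $\sum b_it_i=0$ with $t_i\in\Sigma K^2$ and, say, $t_1\neq0$ gives $-b_1\in D(\form{b_2,\ldots,b_s})$, so that $\rho\simeq\form{b_1,-b_1}\perp\sigma$.

\subsection{Specializations}

Until the end of Section 3, $R$ is a commutative ring and $Y$ is the set of its real primes, that is, of the primes $\p$ whose residue field $k(\p)$ is real. We assume $Y\neq\emptyset$. Let $\Omega(\p)$ be the set of orderings of $k(\p)$. The real spectrum $\Sper R$ is the disjoint union of the $\Omega(\p)$. For an element or an ideal $I$ of $R$, let $\V(I)$ be the set of real primes containing $I$. We use the same letter for an element of $R$ and for its image in $k(\p)$. After multiplication by squares, the entries of a form over $k(\p)$ may be taken in $R\setminus\p$.

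We always give $\Sper R$ and $Y$ their \emph{constructible} topologies. The first is generated by the sets $\{a>0\}$ and their complements, the second by the sets $\V(a)$ and their complements. Both spaces are Hausdorff. The first is compact \cite[\S7.1]{BCR}, hence so is its image $Y$.

Let $\p\subset\q$ be real primes. An ordering $\alpha\in\Omega(\p)$ specializes to $\beta\in\Omega(\q)$ if every $a\in R\setminus\q$ has the same sign at $\alpha$ and at $\beta$. Such a $\beta$ is unique and is denoted by $\alpha_\q$. Let $\Omega(\q,\p)$ be the set, possibly empty, of those $\alpha\in\Omega(\p)$ for which $\alpha_\q$ exists.

\begin{lem}\label{spec}
Let $\p\in Y$, let $\alpha\in\Omega(\p)$ and let $\q\supset\p$ be any prime. Then $\q$ is real and $\alpha\in\Omega(\q,\p)$ if and only if $a(a+g)$ is positive at $\alpha$ for all $a\in R\setminus\q$ and $g\in\q$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, the sign at $\alpha$ of $a\notin\q$ depends only on $a$ modulo $\q$. If $a,b\notin\q$ are positive at $\alpha$, it follows that $a\not\equiv -b$, so $a+b\notin\q$. Hence the classes of these positive elements define an ordering of the domain $R/\q$, to which $\alpha$ specializes.
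\end{proof}

\subsection{Jumps of a sum of signs}

A sum of signs is a function
\begin{equation}\label{pres}
\varphi=\sign(a_1)+\cdots+\sign(a_m):\Sper R\to\mathbb Z,\qquad a_j\in R.
\end{equation}
Its length $\ell_R(\varphi)$ is the least possible $m\geq0$. Let $s(\p)$ be the number of $j$ with $a_j\notin\p$. On $\Omega(\p)$ we have $\varphi\equiv s(\p)\bmod 2$. So the parity $\varepsilon(\p)\in\mathbb Z/2$ of $s(\p)$ depends only on $\varphi$ and $\p$, and it is locally constant on $Y$.

\begin{defn}\label{jumps}
Let $\varphi$ be a sum of signs and let $\p\subset\q$ be real primes.\\
$\bullet$ The generic length $\delta(\p)$ is the least dimension of a form over $k(\p)$ with signature $\varphi$ on $\Omega(\p)$.\\
$\bullet$ A jump form for $(\q,\p)$ is a form over $k(\p)$ whose dimension has parity $\varepsilon(\p)-\varepsilon(\q)$ and whose signature at every $\alpha\in\Omega(\q,\p)$ is $\varphi(\alpha)-\varphi(\alpha_\q)$. The jump $\delta(\q,\p)$ is the least dimension of a jump form.\\
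$\bullet$ The weight of a chain $\p_0\supset\cdots\supset\p_k$ in $Y$, with $k\geq 0$, is
$$\delta(\p_0)+\sum_{i=1}^k\delta(\p_{i-1},\p_i).$$
\end{defn}

Repetitions are allowed in a chain, and $\delta(\p,\p)=0$. If $\Omega(\q,\p)$ is non-empty, the parity condition follows from the signature condition. If it is empty, the jump is $0$ or $1$ according to parity.

\begin{lem}\label{lower}
Every chain has weight at most $\ell_R(\varphi)$.
\end{lem}

\begin{proof}
Take a presentation \eqref{pres}. Then $\delta(\p)\leq s(\p)$. The $a_j$ lying in $\q\setminus\p$ make up a jump form, so $\delta(\q,\p)\leq s(\p)-s(\q)$. Hence the weight is at most $s(\p_k)\leq m$.
\end{proof}

\begin{lem}\label{usc}
1) If $b_1,\ldots,b_t\notin\p$ and $\varphi=\sum\sign(b_i)$ on $\Omega(\p)$, then the same is true at all primes of a neighbourhood of $\p$. In particular $\delta(\p)$ is upper semicontinuous on $Y$.\\
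2) The jump is upper semicontinuous on the closed subset $\{(\q,\p)\mid\p\subset\q\}$ of $Y^2$.
\end{lem}

\begin{proof}
We prove 2). Fix a presentation \eqref{pres} and a jump form $\form{b_1,\ldots,b_t}$ for $(\q,\p)$ with $b_i\in R\setminus\p$. The set $E\subset\Sper R$ on which $\sum_{a_j\in\q}\sign(a_j)=\sum_i\sign(b_i)$ is open and contains $\Omega(\q,\p)$. By Lemma \ref{spec}, $\Omega(\q,\p)$ is the intersection of the closed sets
$$\{f=0\}\ \ (f\in\p),\qquad\{h\neq0\}\ \ (h\notin\p),\qquad\{a(a+g)>0\}\ \ (a\notin\q,\ g\in\q).$$
By compactness, the intersection of finitely many of them lies in $E$. Let $J\subset R$ consist of the finitely many $f,h,a,g$ involved, of the $a_j$ and of the $b_i$. If $\p'\subset\q'$ satisfy $\p'\cap J=\p\cap J$ and $\q'\cap J=\q\cap J$, then $\Omega(\q',\p')\subset E$ and the parities are unchanged. So $\form{b_1,\ldots,b_t}$ is a jump form for $(\q',\p')$.

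For 1), use $E=\{\varphi=\sum\sign(b_i)\}$ and only the first two families of closed sets.
\end{proof}

\section{Length of a sum of signs}

We now prove that the bound of Lemma \ref{lower} is attained. We first choose at each prime a number of signs compatible with the jumps. We then construct one element of $R$ which is represented by the corresponding forms at all primes, and we subtract its sign.

\subsection{Rank functions}

\begin{defn}
A rank function for $\varphi$ is a function $r:Y\to\N$ such that:\\
(R1) for every $\p$, some form $\rho_\p$ over $k(\p)$ of dimension $r(\p)$ has signature $\varphi$ on $\Omega(\p)$;\\
(R2) for $\p\subset\q$, we have $r(\p)\geq r(\q)$, and $(\q,\p)$ has a jump form of dimension $r(\p)-r(\q)$;\\
(R3) $r$ is lower semicontinuous.
\end{defn}

Adding copies of $\form{1,-1}$ does not change signatures. So (R1) and (R2) say that $r(\p)$ has parity $\varepsilon(\p)$, that $r(\p)\geq\delta(\p)$, and that $r(\p)-r(\q)\geq\delta(\q,\p)$.

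\begin{prop}\label{rank}
Let $L$ be the largest weight of a chain. Then $\varphi$ has a rank function $r\leq L$.
\end{prop}

\begin{proof}
Let $L(\p)$ be the largest integer $\leq L$ of parity $\varepsilon(\p)$. Put
\begin{equation}\label{defr}
r(\q)=\min\Big(L(\p_k)-\sum_{i=1}^k\delta(\p_{i-1},\p_i)\Big),
\end{equation}
the minimum being taken over the chains $\q=\p_0\supset\cdots\supset\p_k$. The weight of such a chain has parity $\varepsilon(\p_k)$, so it is at most $L(\p_k)$. Hence $\delta(\q)\leq r(\q)\leq L$, and $r(\q)$ has parity $\varepsilon(\q)$. If $\p\subset\q$, placing $\q$ in front of a minimizing chain for $\p$ gives $r(\q)\leq r(\p)-\delta(\q,\p)$.

It remains to check (R3). If two consecutive jumps of a minimizing chain vanish, deleting the prime between them leaves a minimizing chain. At most $L$ jumps are non-zero. Since repetitions are allowed, we may therefore fix $k=2L+1$ in \eqref{defr}. These chains form a compact subset of $Y^{k+1}$, on which the expression in \eqref{defr} is lower semicontinuous by Lemma \ref{usc}. Thus each set $\{r\leq c\}$ is the projection of a compact set, and it is closed.
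\end{proof}

\subsection{A lemma on semiorderings}

The proof of the next lemma uses A.~Prestel's semiorderings and their valuation rings, following the pattern of the Br\"ocker--Prestel principle for weak isotropy \cite{Pr}. We include the classical facts that we need.

\begin{lem}\label{key}
Let $A$ be a domain whose fraction field $K$ is real. Let $u$ be a unit of $A$ and let $\rho=\form{b_1,\ldots,b_s}$ with $s\geq1$ and $b_i\in A\setminus\{0\}$. Assume that $u+g\notin D(\rho)$ for all $g\in Q=\sum_i b_i\,\Sigma A^2$. Then there are a prime $\q$ of $A$ and a preordering $T$ of $K$ such that
$$b_1\cdots b_s\in\q,\qquad 1+\q A_\q\subset T,\qquad u\notin D_T(\rho).$$
\end{lem}

\begin{proof}
Multiplying $u$ and the $b_i$ by $-u^{-1}$, we may assume $u=-1$. Call a subset of $K$ a cone if it contains $1$, does not contain $-1$, and is closed under addition and under multiplication by squares.

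For $g\in Q$, the set $M_g=D(\rho)+(1-g)\Sigma K^2$ is a cone. Indeed it contains $1=g+(1-g)$. A relation $-1=y+(1-g)t$, with $y\in D(\rho)$ and $t\in\Sigma K^2$, would give $g-1=(y+g)/(1+t)\in D(\rho)$, against the hypothesis. We have $M_g\subset M_{g+g'}$ for $g'\in Q$, so the union of the $M_g$ is a cone. Let $S$ be a maximal cone containing it.

If $x\notin S$, maximality gives $-1=y+xt$ with $y\in S$ and $0\neq t\in\Sigma K^2$, whence $-x\in S$. So $S\cup-S=K$. Since $y-y^2=y(1-y)^2+(1-y)y^2$, we also have
\begin{equation}\label{small}
y\in S\text{ and }1-y\in S\quad\Longrightarrow\quad y-y^2\in S\text{ and }1-y^2\in S.
\end{equation}
This applies to $y=b_ix^2$ for every $x\in A$.

Let $B$ be the set of $x\in K$ such that $l-x^2\in S$ for some $l\in\N$. It is a ring containing $\mathbb Q$, by the identities
\begin{align*}
ll'-x^2y^2&=l'(l-x^2)+x^2(l'-y^2),\\
2l+2l'-(x+y)^2&=2(l-x^2)+2(l'-y^2)+(x-y)^2.
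\end{align*}
If $x\neq0$ and $x^{-1}\notin B$, then $x^{-2}-1\in S$, so $1-x^2\in S$. Thus $B$ is a valuation ring of $K$. Let $\n$ be its maximal ideal. Since $2(1+x)=(1+x)^2+(1-x^2)$, we get $1+\n\subset S$.

By \eqref{small}, $b_ix^2\in B$ for all $x\in A$. Taking $x=l\in\N$ we get $b_i^{-2}-l^4\in S$ for all $l$. As $S$ contains no negative integer, $b_i^{-1}\notin B$. So $b_i\in\n$.

Put $b=b_1\cdots b_s$ and $\PP=\sqrt{bB}$. This is a prime of $B$, and it is the maximal ideal of the valuation ring $B_\PP$. We claim that $A\subset B_\PP$. If $x\in A\setminus B_\PP$, then $x^{-1}\in\PP$, so $x^{-2l}\in b^2B$ for large $l$. This gives $1\in b(bx^{2l})B\subset\n$, which is absurd. Therefore $\q=A\cap\PP$ is a prime of $A$ containing $b$, and $\q A_\q\subset\PP$.

Let $T$ be the set of sums of elements $y^2(1+z)$ with $y\in K$ and $z\in\PP$. It is closed under products and contained in $S$, so it is a preordering. It contains $1+\q A_\q$. Let $z\in\PP$. Iterating the identity
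$$1+z=\Big(1+\frac z2\Big)^2\Big(1-\frac{z^2}{(2+z)^2}\Big),$$
in which $2+z$ is a unit of $B$, we can write $1+z=y^2(1+z')$ with $z'\in b^2B\subset b_i\n$. By \eqref{small},
$$b_i(1+z')=(b_i-b_i^2)+b_i^2(1+z'/b_i)\in S.$$
Hence $D_T(\rho)\subset S$, and $-1\notin D_T(\rho)$.
\end{proof}

\subsection{Elements represented at every prime}

Fix a rank function $r$ for $\varphi$. The forms $\rho_\p$ of (R1) are unique up to $\simeq$. For $u\in R$ put
$$G(u)=\{\p\in Y\mid u\in D(\rho_\p)\}.$$
We have $G(u)\cap G(v)\subset G(u+v)$ and $G(a^2u)=G(u)\cup\V(a)$.

\begin{lem}\label{G}
1) Let $\rho_\p\simeq\form{b_1,\ldots,b_s}$ with $b_i\in R\setminus\p$. For $\p'$ near $\p$, no $b_i$ lies in $\p'$, and $\rho_{\p'}$ is obtained from $\form{b_1,\ldots,b_s}$, up to $\simeq$, by adding zero or more copies of $\form{1,-1}$.\\
2) The set $G(u)$ is open.\\
3) Let $\p\subset\q$ with $\q\in G(u)$ and $u\notin\q$. Let $T$ be a preordering of $k(\p)$ such that all orderings containing $T$ lie in $\Omega(\q,\p)$. Then $u\in D_T(\rho_\p)$.
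\end{lem}

\begin{proof}
Statement 1) follows from Lemma \ref{usc} and (R3). For 2), let $\p\in G(u)$. If $u\in\p$, use the neighbourhood $\V(u)$. Otherwise Theorem \ref{repr} allows us to take $b_1=u$ in 1).

For 3), write $\rho_\q\simeq\form{u,c_2,\ldots,c_t}$ with $c_i\in R\setminus\q$, and let $\tau$ be the jump form of (R2). Then $\rho_\p\simeq_T\form{u,c_2,\ldots,c_t}\perp\tau$ over $k(\p)$, and Theorem \ref{repr} applies.
\end{proof}

\begin{prop}\label{exist}
Let $\m\in Y$ with $r(\m)>0$. There exists $u\in R\setminus\m$ such that $G(u)=Y$.
\end{prop}

\begin{proof}
The set $Y_\m=\{\p\in Y\mid\p\subset\m\}$ is closed. It is enough to find $u\notin\m$ with $Y_\m\subset G(u)$. Indeed, the compact set $Y\setminus G(u)$ is then covered by the open sets $\V(a)$, $a\notin\m$. Taking a product, we see that it lies in one of them, and then $G(a^2u)=Y$.

For $v\in R_\m$ put $G_\m(v)=\{\p\in Y_\m\mid v\in D(\rho_\p)\}$. If $v=u/a^2$ with $u\in R$ and $a\notin\m$, this is the open subset $G(u)\cap Y_\m$ of $Y_\m$. Call an ideal $I$ of $R$ good if $Y_\m\cap\V(I)\subset G_\m(v)$ for some unit $v$ of $R_\m$. We have to show that the zero ideal is good. Suppose it is not. If the union of a totally ordered family of ideals is good, then by compactness one of its members is good. So Zorn's lemma gives an ideal $I$ which is maximal among the ideals that are not good.

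Put $F=Y_\m\cap\V(I)$. It is non-empty, and it has a minimal element $\p_0$, because the intersection of a totally ordered family of real primes is a real prime. We have $\p_0\neq\m$, for otherwise $F=\{\m\}$ and any entry of $\rho_\m$ would show that $I$ is good.

Write $\rho_{\p_0}\simeq\form{b_1,\ldots,b_s}$ with $b_i\in R\setminus\p_0$. Here $s\geq r(\m)\geq1$. Let $U$ be an open neighbourhood of $\p_0$ as in Lemma \ref{G} 1). No prime of the compact set $F\setminus U$ is contained in $\p_0$. Hence $F\setminus U\subset\V(h)$ for some $h\notin\p_0$. Multiplying $h$ by an element of $\m\setminus\p_0$, we may assume $h\in\m$. Replace each $b_i$ by $h^2b_i$. A prime $\p\in F$ is now of one of two types:
\begin{itemize}
\item[(i)] $\p$ contains $h$ and all the $b_i$;
\item[(ii)] $\p$ contains neither $h$ nor any $b_i$, and either $\rho_\p$ is isotropic or $\rho_\p\simeq\form{b_1,\ldots,b_s}$.
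\end{itemize}
Since $h\notin I$, the ideal $I+hR$ is good. So there is $u\in R\setminus\m$ such that $G(u)$ contains all primes of type (i).

Let $Q=\sum_ib_i\,\Sigma R_\m^2$. For $g\in Q$, the element $u+g$ is a unit of $R_\m$, and $F\subset G_\m(g)$. It follows that $F\cap G_\m(u+g)\subset G_\m(u+g+g')$ for all $g'\in Q$. Thus the open subsets $F\cap G_\m(u+g)$ of the compact space $F$ form a directed family. None of them equals $F$, since $I$ is not good. So some $\p\in F$ lies in none of them. This $\p$ is of type (ii) and $\rho_\p$ is anisotropic, whence $\rho_\p\simeq\form{b_1,\ldots,b_s}$.

Apply Lemma \ref{key} to $A=R_\m/\p R_\m$. We obtain a prime $\q$ of $R$, with $\p\subset\q\subset\m$ and $b_1\cdots b_s\in\q$, and a preordering $T$ of $k(\p)$ with $u\notin D_T(\rho_\p)$. Moreover $T$ contains $a(a+g)$ for all $a\notin\q$ and $g\in\q$. By Lemma \ref{spec}, $\q$ is real and all orderings containing $T$ lie in $\Omega(\q,\p)$. So $\q\in F$, and $\q$ is of type (i) because it contains some $b_i$. Therefore $\q\in G(u)$. Lemma \ref{G} 3) now gives $u\in D_T(\rho_\p)$, a contradiction.
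\end{proof}

\subsection{The length formula}

\begin{prop}\label{split}
Let $L\geq1$. If $\varphi$ has a rank function $r\leq L$, then there is $u\in R$ such that $\varphi-\sign(u)$ has a rank function $r'\leq L-1$.
\end{prop}

\begin{proof}
Let $Y_0$ be the set of $\p$ such that $\rho_\p$ is anisotropic and non-empty. Its complement $\{\delta=0\}\cup\{r>\delta\}$ is open by Lemma \ref{usc} and (R3), so $Y_0$ is compact. Proposition \ref{exist} then gives $u_1,\ldots,u_t$, with $G(u_j)=Y$, such that no prime of $Y_0$ contains all the $u_j$. Put $u=u_1+\cdots+u_t$. Then $G(u)=Y$, and by \eqref{aniso} no prime of $Y_0$ contains $u$. So each $\p\in Y$ is in exactly one of the following cases, which define a form $\rho'_\p$:
\begin{itemize}
\item[(a)] $u\notin\p$ and $\rho_\p\simeq\form{u}\perp\rho'_\p$;
\item[(b)] $u\in\p$ and $\rho_\p\simeq\form{1,-1}\perp\rho'_\p$;
\item[(c)] $u\in\p$ and $\rho_\p=\rho'_\p$ is empty.
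\end{itemize}
The signature of $\rho'_\p$ is $\varphi'=\varphi-\sign(u)$. Its dimension $r'(\p)$ equals $r(\p)-1$ outside $\V(u)$ and $\max(r(\p)-2,0)$ on $\V(u)$. Thus $r'\leq L-1$, and $r'$ satisfies (R1) and (R3) for $\varphi'$.

We check (R2). Let $\p\subset\q$ and let $\tau$ be a jump form for $\varphi$ of dimension $r(\p)-r(\q)$. If $r(\q)=0$, then $\varphi'$ vanishes on $\Omega(\q)$, and $\rho'_\p$ is the required jump form for $\varphi'$. If $r(\q)>0$, neither prime is in case (c). When both are in case (a), or both in case (b), the form $\tau$ works. Otherwise $\p$ is in case (a) and $\q$ is in case (b). Then $r'(\p)-r'(\q)=\dim\tau+1$, and $\tau\perp\form{-u}$ works.
\end{proof}

\begin{thm}\label{main}
Let $\varphi$ be a sum of signs on the real spectrum of a commutative ring $R$. Then $\ell_R(\varphi)$ is the largest weight of a chain of real primes.
\end{thm}

\begin{proof}
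Let $L$ be the largest weight. Lemma \ref{lower} gives $L\leq\ell_R(\varphi)$. By Propositions \ref{rank} and \ref{split}, we can subtract $L$ signs from $\varphi$ so that the remainder has the rank function $0$. By (R1) the remainder is zero.
\end{proof}

The following consequence is not used later.

\begin{cor}\label{localglobal}
A constructible, that is continuous, function $\varphi:\Sper R\to\mathbb Z$ is a sum of $m$ signs if and only if it agrees with a sum of $m$ signs on each finite subset of $\Sper R$.
\end{cor}

\begin{proof}
Let $\Omega$ be the set of orderings containing a preordering of a field. We use two known results. A continuous function on $\Omega$ which is a signature on each finite subset is a signature (representation theorem, \cite[Ch.~3]{Ma}). If no form of smaller dimension has the same signature as $\tau$ on $\Omega$, then this is already so on some finite subset of $\Omega$ (isotropy theorem, \cite[Ch.~4]{Ma}).

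Assume the condition on finite subsets. By the first result and the proof of Lemma \ref{usc} 1), $Y$ has a finite partition into open and closed sets over each of which $\varphi$ agrees with a sum of signs. The characteristic functions of these sets are integer polynomials in functions $\sign(a^2)$, and sums of signs form a ring. So $\varphi$ is a sum of signs.

Choose a chain $(\p_i)$ of weight $\ell_R(\varphi)$. By Lemma \ref{spec}, the second result applies to each non-empty $\Omega(\p_{i-1},\p_i)$, as well as to $\Omega(\p_0)$. So the terms of the weight do not change if the signature conditions are imposed only at suitable finitely many orderings. Let $E$ consist of these orderings, of their specializations along the chain, and of one point of each $\Omega(\p_i)$. The proof of Lemma \ref{lower} applies to any presentation of $\varphi|_E$, and it gives $\ell_R(\varphi)\leq m$.
\end{proof}

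\section{Algebraically constructible functions}

\subsection{Polynomial length and regulous length}

From now on $X\subset\R^n$ is a non-empty real algebraic set of dimension $d$, and $\Pol(X)\subset\SR(X)$ are its rings of polynomial and regulous functions. A subvariety is a non-empty irreducible algebraic subset, and a flag is a sequence $V_0\subset\cdots\subset V_k$ of subvarieties. We use the following facts.\\
$\bullet$ A regulous function $f$ is semi-algebraic. On a dense Zariski open subset of any subvariety $V$, it agrees with a rational function $f_V\in\K(V)$ (\cite[Prop.~8]{KN}, \cite[Prop.~3.1, Thm.~4.1]{FHMM}).\\
$\bullet$ The zero sets of regulous functions are the Euclidean closed Zariski constructible sets \cite[Thm.~6.4]{FHMM}.\\
$\bullet$ The real primes of $\Pol(X)$ are the ideals $\mathcal I(V)$ of the subvarieties. There is an isomorphism $S\mapsto\widetilde S$ from the Boolean algebra of semi-algebraic subsets of $X$ to that of constructible subsets of $\Sper\Pol(X)$. If $S$ is Euclidean open, any point specializing to a point of $\widetilde S$ lies in $\widetilde S$ \cite[\S\S4.1, 7.2]{BCR}.

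We may thus identify constructible functions on $X$ and on $\Sper\Pol(X)$. We write $\Omega(V)$, $\Omega(W,V)$, $\delta(V)$, $\delta(W,V)$ for the objects attached to the primes $\mathcal I(V)\subset\mathcal I(W)$. Let $\p_V$ be the kernel of the morphism $\SR(X)\to\K(V)$, $f\mapsto f_V$. For the next lemma, compare \cite{FMQ}, where the real spectrum of $\SR(\R^n)$ is studied.

\begin{lem}\label{sper}
The real primes of $\SR(X)$ are the $\p_V$, and $k(\p_V)=\K(V)$. The resulting bijection $\Sper\SR(X)\to\Sper\Pol(X)$ identifies the sign of $f\in\SR(X)$ with the constructible function $\sign(f)$ on $X$. It preserves specializations in both directions.
\end{lem}

\begin{proof}
Clearly $\p_V$ is a prime with residue field $\K(V)$. Let $\p$ be a real prime of $\SR(X)$, and write $\p\cap\Pol(X)=\mathcal I(V)$. We claim that every $g\in\SR(X)$ vanishing on $V$ lies in $\p$. We may assume $V\neq\R^n$. Extend $g$ to a regulous function on $\R^n$ and choose a polynomial $c$ with zero set $V$. By \L ojasiewicz's inequality \cite[Thm.~2.6.6]{BCR}, $g^l=ch$ for some $l\geq1$ and some continuous $h$ on $\R^n$. The function $h$ is rational, hence regulous, and the claim follows.

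Given $f\in\SR(X)$, choose polynomials $p$ and $q\notin\mathcal I(V)$ with $f=p/q$ on $V\setminus\Z(q)$. Then $q^2f-pq$ vanishes on $V$, so it lies in $\p$. Thus $f\in\p$ if and only if $f_V=0$, that is, $\p=\p_V$. The second statement holds because $\sign(f)=\sign(pq)$ on $V\setminus\Z(q)$.

Finally, let $\alpha\in\Omega(V)$ specialize to $\beta\in\Omega(W)$ for the ring $\Pol(X)$. The sets $\{f>0\}$ and $\{f<0\}$ are Euclidean open, so every $f\notin\p_W$ has the same sign at $\alpha$ and $\beta$. Hence $\p_V\subset\p_W$, and $\alpha$ specializes to $\beta$ for $\SR(X)$. The converse is clear.
\end{proof}

Call a flag regulous if $\p_{V_i}\subset\p_{V_{i-1}}$ for all $i$. This means that a regulous function which vanishes generically on $V_i$ also vanishes generically on $V_{i-1}$. Let $\ell^0(\varphi)$ be the least number of regulous functions whose signs add up to $\varphi$. The next result contains Theorem A.

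\begin{thm}\label{geom}
Let $\varphi$ be an algebraically constructible function on $X$. Then $\ell(\varphi)$ is the largest weight of a flag, and $\ell^0(\varphi)$ is the largest weight of a regulous flag.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} to $\Pol(X)$ and to $\SR(X)$. By Lemma \ref{sper}, a regulous flag has the same weight for both rings.
\end{proof}

\subsection{Polynomial length versus regulous length}

For integers $s,t$, let $c(s,t)=t-s$ if $t\geq s$, and let $c(s,t)\in\{0,1\}$ be the parity of $s-t$ if $t<s$.

\begin{lem}\label{cost}
Let $\varphi=\sum_{j=1}^m\sign(f_j)$ with $f_j\in\SR(X)$, and let $s(V)$ be the number of $j$ with $(f_j)_V\neq0$. Then $\delta(V)\leq s(V)$ and $\delta(W,V)\leq c(s(W),s(V))$.
\end{lem}

\begin{proof}
The function $\varphi$ is algebraically constructible by \cite[Thm.~A]{Mo}, and on $\Omega(V)$ it has the parity of $s(V)$. The first inequality is clear, and so is the second if $\Omega(W,V)=\emptyset$. Otherwise Lemma \ref{sper} gives $\p_V\subset\p_W$. The $(f_j)_V$ with $f_j\in\p_W\setminus\p_V$ then make up a jump form of dimension $s(V)-s(W)$.
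\end{proof}

\begin{lem}\label{comb}
The maximum of $\sum_{i=0}^dc(s_{i-1},s_i)$, for $s_{-1}=0$ and $s_0,\ldots,s_d\in\{0,\ldots,m\}$, is $N(m,d)$.
\end{lem}

\begin{proof}
Call step $i$ a rise if $s_i\geq s_{i-1}$, and a fall otherwise. Let $j$ be the number of maximal runs of consecutive rises, so that $1\leq j\leq\lfloor d/2\rfloor+1$. A run from $a$ to $b$ contributes $b-a\leq m$. There are at most $d+1-j$ falls, each contributing at most $1$.

Among the $j-1$ gaps between runs, at least $2(j-1)-(d+1-j)=3j-d-3$ consist of a single fall. If $m$ is even, each such gap causes a loss of at least $1$: either the preceding run ends below $m$, or the next run starts above $0$, or the fall contributes $0$. So the sum is at most
\begin{equation}\label{value}
d+1+j(m-1)-t,
\end{equation}
where $t=0$ for odd $m$ and $t=\max(0,3j-d-3)$ for even $m$.

Conversely, \eqref{value} is attained for every $j$ in the above range. Take $j$ steps $0\to m$. For odd $m$, join them by falls $m\to0$. For even $m$, join them by $t$ gaps $m\to0$ and $j-1-t$ gaps $m\to1\to0$. This uses at most $d+1$ steps. Let the remaining terms alternate between $m-1$ and $m$.

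For $m\neq2$, \eqref{value} is non-decreasing in $j$, so it is largest at $j=\lfloor d/2\rfloor+1$. For $m=2$ it is largest at $j=\lfloor d/3\rfloor+1$. Substitution gives $N(m,d)$.
\end{proof}

Our examples are built from the standard example of \cite{FHMM,Mo}. Let $C=\Z(x^2+y^2-x^3)\subset\R^2$, an irreducible curve with an isolated point at the origin, and let
$$\theta=1-\frac{x^3}{x^2+y^2}\in\SR(\R^2).$$
We have $\theta(0)=1$, and $\theta=0$ on $C\setminus\{0\}$. We can now prove Theorem B.

\begin{thm}\label{compare}
If $\varphi$ is a sum of $m\geq 1$ signs of regulous functions on $X$, then $\ell(\varphi)\leq N(m,d)$. For all $m$ and $d$, equality holds for some such $\varphi$ on some irreducible $X$ of dimension $d$.
\end{thm}

\begin{proof}
A flag has at most $d+1$ distinct terms. So the inequality follows from Theorem \ref{geom} and Lemmas \ref{cost} and \ref{comb}.

Let $s_0,\ldots,s_d$ attain the maximum in Lemma \ref{comb}. For $1\leq l\leq d$, put $X_l=\R$ if $s_l\geq s_{l-1}$, and $X_l=C$ otherwise. Let $X=X_1\times\cdots\times X_d$, with coordinates $z_l\in X_l$, and let $V_i=\{z_{i+1}=\cdots=z_d=0\}$. For $0\leq i\leq d$ and $1\leq j\leq m$ put
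$$h_i=\sum_{l\leq i,\ X_l=C}\theta(z_l)^2+\sum_{l>i}|z_l|^2,\qquad f_j=\prod_{i\,:\,s_i<j}h_i.$$
The function $h_i$ vanishes generically on $V_k$ if and only if $k\leq i$ and $X_l=\R$ for $k<l\leq i$. This holds for $i=k$, and it implies $s_k\leq s_i$. Hence $f_j$ vanishes generically on $V_k$ if and only if $s_k<j$. As $f_j\geq0$, the function $\varphi=\sum\sign(f_j)$ is generically equal to $s_k$ on $V_k$.

Thus $\delta(V_0)=s_0$. If $X_k=C$, then $\delta(V_{k-1},V_k)\geq c(s_{k-1},s_k)$ by parity. If $X_k=\R$, making $z_k$ infinitesimal gives a point of $\Omega(V_{k-1},V_k)$. A jump form has signature $s_k-s_{k-1}$ there, so the same inequality holds. The flag $(V_k)$ therefore has weight at least $N(m,d)$.
\end{proof}

\section{Lengths of signs of regulous functions}

\subsection{Length and zero set}

Let $f\in\SR(X)$. Call a flag $V_0\subset\cdots\subset V_k$ alternating for $f$ if $f_{V_i}\neq0$ for even $i$ and $f_{V_i}=0$ for odd $i$. Its $k+1$ terms are then distinct. The next result contains Theorem C.

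\begin{thm}\label{single}
For $f\in\SR(X)$ the following numbers are equal:\\
a) the length $\ell(f)$;\\
b) the largest number of terms of an alternating flag, or $0$ if there is none;\\
c) the least number of Zariski open subsets of $X$ whose symmetric difference is $X\setminus\Z(f)$.\\
In particular $\ell(f)$ depends only on $\Z(f)$, and $\ell(f)\leq d+1$.
\end{thm}

\begin{proof}
Use Lemma \ref{cost} with $m=1$. The weight of a flag is at most the number of changes in the sequence $0,s(V_0),\ldots,s(V_k)$. The terms at which a change occurs form an alternating flag. By Theorem \ref{geom}, the number a) is at most b).

Suppose $X\setminus\Z(f)$ is the symmetric difference of Zariski open sets $U_1,\ldots,U_l$, and let $(V_i)$ be an alternating flag. Let $n_i$ be the number of $U_j$ which meet $V_i$. It is non-decreasing in $i$. Evaluation at a general point of $V_i$ gives $n_i\equiv s(V_i)\bmod 2$. Hence $l\geq n_i\geq i+1$, and b) is at most c).

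Finally, reducing an identity $\sign(f)=\sum\sign(p_j)$ modulo $2$ shows that $X\setminus\Z(f)$ is the symmetric difference of the sets $X\setminus\Z(p_j)$. So c) is at most a).
\end{proof}

\subsection{The length of the ring of regulous functions}

As in \cite{Mo}, let $\ell(\SR(X))$ be the maximum of $\ell(f)$ for $f\in\SR(X)$. We first construct long alternating flags in any subvariety.

\begin{lem}\label{flags}
Let $V\subset\R^n$ be a subvariety of dimension $e\geq2k$ and let $a\in V_{reg}$. There are $f\in\SR(\R^n)$ and a flag $\{a\}=V_0\subset\cdots\subset V_{2k}$ in $V$ which is alternating for $f$.
\end{lem}

\begin{proof}
For $k=0$ take $f=1$. Otherwise choose an affine map $\R^n\to\R^e$ inducing an analytic isomorphism of germs $(V,a)\to(\R^e,0)$. After multiplying this map by a large constant, we may assume that the power series of the local inverse converges on the complex polydisc of radius $10$. Keep the first $2k$ coordinates and set the other variables equal to zero. We obtain a surjective affine map $\pi:\R^n\to(\R^2)^k$ and a holomorphic map $\sigma$ on the polydisc of radius $10$ in $(\mathbb C^2)^k$. They satisfy $\sigma(0)=a$ and $\pi\circ\sigma=\mathrm{id}$, and $\sigma$ sends real points into $V$.

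Put $\gamma(t)=(1+t^2,t+t^3)$. For real $t$ it lies in $C\setminus\{0\}$. For complex $|t|<2$ its coordinates have modulus less than $10$, and $\gamma(\sqrt{-1})=0$. Let $V_{2j}$ and $V_{2j-1}$ be the Zariski closures of the images of
$$\sigma(z_1,\ldots,z_j,0,\ldots,0)\qquad\text{and}\qquad\sigma(z_1,\ldots,z_{j-1},\gamma(t),0,\ldots,0)$$
respectively, where $z_i\in(-10,10)^2$ and $t\in(-2,2)$. By the identity theorem these sets are irreducible, and the image of any non-empty open set of real parameters is Zariski dense in them. Clearly $V_{2j-1}\subset V_{2j}$. A polynomial vanishing on $V_{2j-1}$ also vanishes on the second map for complex $t$. Taking $t=\sqrt{-1}$ gives $V_{2j-2}\subset V_{2j-1}$.

Let $f=H\circ\pi$, where
$$H(z_1,\ldots,z_k)=\prod_{j=1}^k\Big(\theta(z_j)^2+\sum_{i>j}|z_i|^2\Big).$$
Then $f$ is regulous on $\R^n$. The $j$-th factor vanishes on the parametrized part of $V_{2j-1}$, so $f_{V_{2j-1}}=0$. Since $H(0)=1$, the function $f$ is positive on the part of $V_{2j}$ with small parameters, so $f_{V_{2j}}\neq0$.
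\end{proof}

The following result is Theorem D.

\begin{thm}\label{ring}
If $d$ is even, then $\ell(\SR(X))=d+1$. If $d$ is odd, then $\ell(\SR(X))=d+1$ when the following condition holds, and $\ell(\SR(X))=d$ otherwise:
\begin{itemize}
\item[$(*)$] there are subvarieties $W\subset V\subset X$, of dimensions $d-1$ and $d$, such that $W\cap\overline{V_{reg}}^{eucl}$ is not Zariski dense in $W$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{single} and Lemma \ref{flags} give
$$2\lfloor d/2\rfloor+1\leq\ell(\SR(X))\leq d+1.$$
So we may assume that $d$ is odd. If $\ell(f)=d+1$, there is an alternating flag $V_0\subset\cdots\subset V_d$, and $\dim V_i=i$. Put $V=V_d$ and $W=V_{d-1}$. Since $f_V=0$, the continuous function $f$ vanishes on $\overline{V_{reg}}^{eucl}$. Since $f_W\neq0$, condition $(*)$ holds.

Conversely, assume $(*)$. The Zariski open subset $W\cap V_{reg}$ of $W$ must be empty. So $W$, having dimension $d-1$, is an irreducible component of $\Sing(V)$. Let $Z$ be the union of the other components. The Zariski closure $W'$ of $W\cap(\overline{V_{reg}}^{eucl}\cup Z)$ is a proper subset of $W$. The set
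$$(V\setminus W)\cup W'=\overline{V_{reg}}^{eucl}\cup Z\cup W'$$
is Zariski constructible and Euclidean closed, so it is the zero set of some $h\in\SR(X)$.

Apply Lemma \ref{flags} to $W$, with $2k=d-1$ and $a\in W_{reg}\setminus W'$. We get a function $f$ and an alternating flag $V_0\subset\cdots\subset V_{d-1}$ in $W$. Each $V_i\setminus W'$ contains $a$, so $h_{V_i}\neq0$, whereas $h_V=0$. Hence $V_0\subset\cdots\subset V_{d-1}\subset V$ is alternating for $hf$, and $\ell(hf)=d+1$.
\end{proof}

Condition $(*)$ fails if each $d$-dimensional component $V$ of $X$ is non-singular in codimension one or satisfies $V=\overline{V_{reg}}^{eucl}$. Then $\ell(\SR(X))=2\lfloor d/2\rfloor+1$, and this applies to $\R^d$. For a curve, reducible or not, $\ell(\SR(X))$ is $2$ if some one-dimensional irreducible component has an isolated point, and $1$ otherwise.

\subsection{Characterization of the signs of regulous functions}

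The formula for $\ell^0$ gives the converse announced in the introduction. It complements the criteria of \cite[\S7]{Mo}.

\begin{cor}
A function $\varphi:X\to\{-1,0,1\}$ is the sign of a regulous function if and only if it is algebraically constructible and the sets $\varphi^{-1}(1)$ and $\varphi^{-1}(-1)$ are Euclidean open.
\end{cor}

\begin{proof}
The conditions are necessary by \cite[Thm.~A]{Mo}. Assume they hold. The set $\varphi^{-1}(0)$ is Euclidean closed. It is Zariski constructible, being the set where $\varphi$ is even. So it equals $\Z(h)$ for some regulous $h$. Put $s(V)=1$ if $h_V\neq0$, and $s(V)=0$ otherwise.

If $s(V)=0$, then $\delta(V)=0$. If $s(V)=1$, then on $\Omega(V)$ the function $\varphi$ takes the values $\pm1$ and is the signature of a form $\form{b_1,\ldots,b_{2t+1}}$. Counting negative entries shows that it is the sign of $(-1)^tb_1\cdots b_{2t+1}$. So $\delta(V)=1$.

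Let $W\subset V$ be consecutive terms of a regulous flag, so that $s(W)\leq s(V)$. If $s(W)=0$, then $\delta(W,V)\leq\delta(V)=s(V)$. If $s(W)=1$, the openness assumption gives $\delta(W,V)=0$. Hence every regulous flag has weight at most $1$, and $\ell^0(\varphi)\leq1$ by Theorem \ref{geom}.
\end{proof}

\begin{thebibliography}{FHMM}

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bo1]{Bo1} I.~Bonnard, \emph{Un crit\`ere pour reconna\^{\i}tre les fonctions alg\'ebriquement constructibles}, J. Reine Angew. Math. 526 (2000), 61--88.

\bibitem[Bo2]{Bo2} I.~Bonnard, \emph{Description of algebraically constructible functions}, Adv. Geom. 3 (2003), 145--161.

\bibitem[FHMM]{FHMM} G.~Fichou, J.~Huisman, F.~Mangolte, J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem[FMQ]{FMQ} G.~Fichou, J.-P.~Monnier, R.~Quarez, \emph{Continuous functions in the plane regular after one blowing-up}, arXiv:1409.8223.

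\bibitem[KN]{KN} J.~Koll\'ar, K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. 279 (2015), 85--97.

\bibitem[Ku]{Ku} W.~Kucharz, \emph{Rational maps in real algebraic geometry}, Adv. Geom. 9 (2009), 517--539.

\bibitem[La]{La} T.~Y.~Lam, \emph{Orderings, valuations and quadratic forms}, CBMS Regional Conf. Ser. in Math. 52, Amer. Math. Soc., 1983.

\bibitem[Ma]{Ma} M.~Marshall, \emph{Spaces of orderings and abstract real spectra}, Lecture Notes in Math. 1636, Springer, 1996.

\bibitem[MP1]{MP1} C.~McCrory, A.~Parusi\'nski, \emph{Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 527--552.

\bibitem[MP2]{MP2} C.~McCrory, A.~Parusi\'nski, \emph{Algebraically constructible functions: real algebra and topology}, arXiv:math/0202086.

\bibitem[Mo]{Mo} J.-P.~Monnier, \emph{Semi-algebraic geometry with rational continuous functions}, arXiv:1603.04193.

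\bibitem[PS]{PS} A.~Parusi\'nski, Z.~Szafraniec, \emph{Algebraically constructible functions and signs of polynomials}, Manuscripta Math. 93 (1997), 443--456.

\bibitem[Pr]{Pr} A.~Prestel, \emph{Lectures on formally real fields}, Lecture Notes in Math. 1093, Springer, 1984.

\end{thebibliography}

\end{document}
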